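\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Vol}{\mathbf{Vol}}
\newcommand{\Cen}{\mathbf{Cen}}
\newcommand{\MV}{\mathbf{MaxVol}}
\newcommand{\Eff}{\mathbf{Eff}}
\newcommand{\Worst}{\mathbf{Worst}}

\title{Aligning $m$ convex bodies:\\
the exact threshold and the optimality of the centroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\footnotesize\noindent
\emph{2020 Mathematics Subject Classification.} 52A40, 52A20, 52A38, 68U05.\\
\emph{Key words and phrases.} convex body, centroid, intersection volume,
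reference point, Minkowski--Radon inequality, invariant mean.\par}

\begin{abstract}
Translate $m$ convex bodies in $\R^n$ so that their centroids coincide.
Feldman proved that their intersection then has more than
$\left(\frac{2}{n+1}\right)^n$ of the largest volume obtainable by
translations, and that large families approach this constant.  We show that
it is the sharp constant for $m$ bodies if and only if $m\ge n$.  For
$2\le m\le n$ the sharp constant lies between $m^{-n}$ and $e^m m^{-n}$; for
two bodies it lies between $\frac75\,2^{-n}$ and $e\,2^{-n}$.  We then replace
the centroid by an arbitrary rule that positions each body without seeing the
others.  For $m\ge n\ge2$ no such rule has a better worst case than the
centroid, with exactly one exception: for two bodies in the plane there is a
rule that beats $4/9$.  For fixed $m$, no rule gains more than a factor
polynomial in $n$.  This answers two questions of Feldman.  The exact constant
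for $2\le m<n$ remains open.
\end{abstract}

\section{Introduction}

We study the following problem, for $n\ge2$ and $m\ge2$.

\medskip\noindent
{\bf Given}: convex bodies $\cC=(C_1,\ldots,C_m)$ in $\R^n$, that is, compact
convex sets with interior points.  Repetitions are allowed.

\medskip\noindent
{\bf Goal}: Translate the bodies so that their intersection has the largest
possible volume, denoted $\MV(\cC)$.

\medskip

A {\em selector} is any map $p$ from the convex bodies of $\R^n$ to $\R^n$.
We assume no covariance, continuity or measurability.  A selector prescribes
the translates $C_i-p(C_i)$, and its {\em efficiency} on $\cC$ and its
{\em worst case} on $m$ bodies are
\[
\Eff_p(\cC):=\frac{\Vol\bigl(\bigcap_i(C_i-p(C_i))\bigr)}{\MV(\cC)},
\qquad
\Worst_m(p):=\inf_{\cC}\Eff_p(\cC).
\]
The centroid $\Cen$ gives the {\em lazy strategy} of Feldman \cite{feldman}.
Put
\[
c_{n,m}:=\Worst_m(\Cen),\qquad
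s_{n,m}:=\sup_p\Worst_m(p),\qquad
\gamma_n:=\left(\frac{2}{n+1}\right)^{n}.
\]
Both $c_{n,m}$ and $s_{n,m}$ are non-increasing in $m$.  The main theorem of
\cite{feldman} says that $\Eff_{\Cen}(\cC)>\gamma_n$ for every $\cC$, and that
$c_{n,m}\to\gamma_n$ as $m\to\infty$.  In particular
$\gamma_n\le c_{n,m}\le s_{n,m}$.

When can the guarantee $\gamma_n$ be improved?

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $m\ge2$.
\begin{enumerate}
\item[(a)] If $m<n$, then $c_{n,m}>\gamma_n$.  If $m\ge n$, then
$c_{n,m}=\gamma_n$.
\item[(b)] If $m\ge n$ and $(n,m)\ne(2,2)$, then $s_{n,m}=\gamma_n$: no
selector has a better worst case than the centroid.  In all other cases
$s_{n,m}>\gamma_n$.  In particular $s_{2,2}>c_{2,2}=4/9$.
\end{enumerate}
\end{theorem}

Below the threshold, the number of bodies takes over from the dimension as the
base of the exponential.

\begin{theorem}\label{thm:few}
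Let $2\le m\le n$, and write $n=k_1+\cdots+k_m$ with positive integers $k_i$
differing by at most one.  Then
\begin{equation}\label{eq:few}
m^{-n}\;<\;\left(\frac{n+1}{mn+1}\right)^{n}\;\le\;c_{n,m}\;\le\;
\prod_{i=1}^m\left(\frac{k_i+1}{n+1}\right)^{k_i}\;<\;e^m\,m^{-n},
\end{equation}
and
\begin{equation}\label{eq:fewselect}
s_{n,m}\;\le\;\bigl(m(n+1)\bigr)^m\,m^{-n}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:two}
For every $n\ge2$ we have $\frac75\le 2^n c_{n,2}<e$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:two} from Theorem~\ref{thm:few}]
Multiply \eqref{eq:few} by $2^n$.  The lower bound becomes
$(1+\frac1{2n+1})^n\ge1+\frac{n}{2n+1}\ge\frac75$.  The product becomes
$(1+\frac1{n+1})^n$ for even $n$ and $(1+\frac2{n+1})^{(n+1)/2}$ for odd $n$.
Both are less than $e$.
\end{proof}

The problem goes back to de Berg, Cheong, Devillers, van Kreveld and Teillaud
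\cite{deberg}, who proved $9/25\le c_{2,2}\le4/9$.  Feldman closed that gap.
His examples in higher dimensions use one body for each point of a fine net on
the sphere.  He asked \cite[\S5]{feldman} whether $c_{n,2}=\gamma_n$ for
$n\ge3$, and whether some selector covariant under rigid motions, the Steiner
point for instance, has a better worst case than $\gamma_n$ over all finite
families.  By Theorem~\ref{thm:main} both answers are negative.  Selectors
appear in shape matching under the name of reference points \cite{aar,afrw},
where they are used for the Hausdorff distance and the symmetric difference.

The explicit lower bound in \eqref{eq:few} is a direct application of
Fradelizi's theorem on sections through the centroid \cite{fradelizi}, which
was conjectured by Makai and Martini \cite{makaimartini} and extended by
Stephen and Yaskin \cite{stephenyaskin}.  At $n=m=2$ it is the bound $9/25$,
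and it rests on the same concavity as the argument of \cite{deberg}.  Our
contribution to \eqref{eq:few} is the upper bound, obtained by crossing $m$
simplices, each extremal for Fradelizi's inequality.  The explicit lower bound
exceeds $\gamma_n$ only for $m\le(n+1)/2$, so Theorem~\ref{thm:main}(a) needs
another argument.  That argument uses compactness and gives no explicit gap;
the same is true of our proof that $s_{2,2}>4/9$.  We conjecture that the
product in \eqref{eq:few} is the exact value of $c_{n,m}$, but we prove this
only for $m=n$ (see Question~\ref{q:exact}).

Section~\ref{sec:mr} adds a remainder term to the Minkowski--Radon inequality
and uses it to describe nearly extremal families.  Section~\ref{sec:centroid}
proves Theorem~\ref{thm:main}(a) and \eqref{eq:few}.
Section~\ref{sec:selectors} treats general selectors and proves
Theorem~\ref{thm:main}(b) and \eqref{eq:fewselect}.
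Section~\ref{sec:questions} lists what remains open.

\section{Nearly extremal families}\label{sec:mr}

We write $h_K$ for the support function of $K$ and $w_K(u):=h_K(u)+h_K(-u)$
for its width.  Convex sets converge in the Hausdorff metric.  Standard facts
of convexity are taken from \cite{schneider}.

The Minkowski--Radon inequality states that a convex body $K\subset\R^n$ with
centroid at the origin satisfies
\begin{equation}\label{eq:mr}
(n+1)\,h_K(u)\;\ge\;w_K(u)
\end{equation}
for every unit vector $u$.  Equality holds exactly when $K$ is a cone whose
base has outer normal $u$; a proof is in \cite[\S2]{feldman}.  As observed
there, comparing support functions gives
\begin{equation}\label{eq:core}
C-\Cen(C)\;\supseteq\;\frac{1}{n+1}(I-I)
\qquad\text{for every compact convex } I\subseteq C .
\end{equation}

The next lemma reduces to \eqref{eq:mr} when $f=0$ and $a$ minimizes $a\cdot u$
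over $K$.

\begin{lemma}\label{lem:remainder}
Let $K\subset\R^n$ be a convex body with centroid at the origin, and let $u,v$
be unit vectors.  If $a\in K$, $a+f\in K$ and $f\cdot u=0$, then
\[
(n+1)\,h_K(u)\;\ge\;h_K(u)-a\cdot u+h_K(u)\,\frac{|f\cdot v|}{w_K(v)} .
\]
\end{lemma}

\begin{proof}
Put $\varphi(x):=h_K(u)-x\cdot u$.  This function is non-negative on $K$ and
has mean value $h_K(u)$ there.  The field $\varphi(x)(x-a)$ has divergence
$(n+1)\varphi(x)-\varphi(a)$.  Hence, with $N$ the outer unit normal,
\[
\bigl((n+1)h_K(u)-\varphi(a)\bigr)\Vol(K)
=\int_{\partial K}\varphi(x)\,(x-a)\cdot N\,d\sigma .
\]
Since $a$ and $a+f$ lie in $K$, we have $(x-a)\cdot N\ge\max(f\cdot N,0)$ on
$\partial K$.  This settles the case $f\cdot v=0$.  Otherwise let $P$ be the
orthogonal projection of $K$ to $f^\perp$.  As $\varphi$ is constant on lines
parallel to $f$, the boundary integral is at least $|f|\int_P\varphi$.  Chords
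of $K$ parallel to $f$ have length at most $|f|\,w_K(v)/|f\cdot v|$, so
\[
h_K(u)\Vol(K)=\int_K\varphi\;\le\;\frac{w_K(v)}{|f\cdot v|}\;|f|\int_P\varphi .
\]
The lemma follows.
\end{proof}

A boundary point of a convex body is {\em regular} if it has only one outer
unit normal, which we then call a {\em regular normal}.  A convex body is the
intersection of its supporting halfspaces at regular points
\cite[\S2.2]{schneider}.  Since it is bounded, its regular normals span $\R^n$.

The following proposition shows that, in a nearly extremal family, non-parallel
regular normals of the optimal intersection require different bodies.  The
outline of the proof is that of Feldman's proof of strictness, with
Lemma~\ref{lem:remainder} in place of the equality case of \eqref{eq:mr}.

\begin{proposition}\label{prop:structure}
Let $\cC^t=(C^t_1,\ldots,C^t_m)$, $t=1,2,\ldots$, satisfy
$\Eff_{\Cen}(\cC^t)\to\gamma_n$.  After translating the individual bodies,
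applying an invertible affine map to each family, and passing to a subsequence,
the following hold.
\begin{enumerate}
\item[(i)] The intersection $I^t:=\bigcap_iC_i^t$ has volume $\MV(\cC^t)$ and
converges to a convex body $I$ with $I=-I$.
\item[(ii)] Let $u_1,\ldots,u_r$ be pairwise non-parallel regular normals of
$I$.  Along a further subsequence there are distinct indices $i_1,\ldots,i_r$
and unit vectors $u_j^t\to u_j$ such that
\[
w_{C^t_{i_j}}(u^t_j)\to w_I(u_j),
\qquad
w_{C^t_{i_j}}(u^t_l)\to\infty\quad(l\ne j).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
{\em The limit.}
The maximum $\MV(\cC^t)$ is attained \cite[\S3.1]{feldman}, so we may put each
family in optimal position.  Affine maps preserve $\Eff_{\Cen}$.  By John's
theorem we may therefore assume $B\subseteq I^t\subseteq nB$, where $B$ is the
unit ball.  By \eqref{eq:core},
\[
L^t:=\bigcap_i\bigl(C_i^t-\Cen(C_i^t)\bigr)\;\supseteq\;\frac1{n+1}(I^t-I^t).
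\]
The convex sets $L^t$ contain a fixed ball and have bounded volume, so they are
uniformly bounded.  Pass to a subsequence with $I^t\to I$ and $L^t\to L$.  Then
$L\supseteq\frac1{n+1}(I-I)$ and $\Vol(L)=\gamma_n\Vol(I)$.  The
Brunn--Minkowski inequality gives $\Vol(I-I)\ge2^n\Vol(I)$, with equality only
for centrally symmetric $I$.  So $I$ is centrally symmetric.  After a common
translation, $I=-I$ and $L=\frac2{n+1}I$.  This proves (i).

\smallskip\noindent
{\em Each regular normal has a body that is narrow in its direction.}
Let $y$ be a regular boundary point of $I$, with normal $u$.  Choose
$x^t\in\partial L^t$ tending to $\frac2{n+1}y$.  Along a subsequence there is
a fixed index $i$ such that $x^t$ lies on the boundary of
$K^t:=C_i^t-\Cen(C_i^t)$.  Let $u^t$ be an outer unit normal of $K^t$ at $x^t$.
It is also a normal of $L^t$ there, so every limit point of $(u^t)$ is a normal
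of $I$ at $y$.  Thus $u^t\to u$, and
\begin{equation}\label{eq:tight}
(n+1)\,h_{K^t}(u^t)=(n+1)\,x^t\cdot u^t\;\longrightarrow\;2y\cdot u=w_I(u).
\end{equation}
Since $w_{I^t}\le w_{K^t}\le(n+1)h_{K^t}$, we get $w_{K^t}(u^t)\to w_I(u)$.

\smallskip\noindent
{\em That body is wide in every other direction.}
Let $v^t\to v$ be unit vectors, with $v$ not parallel to $u$.  Suppose that
$w_{K^t}(v^t)\le W$ along a subsequence.  Choose $f_0\perp u$ with
$f_0\cdot v=1$, and fix $R>(n+1)W/w_I(u)$.  By symmetry, $-y$ is a regular
point of $I$ with outer normal $-u$.  Hence every direction $z$ with
$z\cdot u>0$ leads from $-y$ into the interior of $I$.  So for some small
$\eta>0$, both
\[
a:=-y+\eta u\qquad\text{and}\qquad a+\eta Rf_0
\]
are interior to $I$.  Let $f^t$ be the orthogonal projection of $\eta Rf_0$ to
$(u^t)^\perp$.  For large $t$, the points $a$ and $a+f^t$ lie in
$I^t\subseteq C_i^t$.  Lemma~\ref{lem:remainder}, applied to $K^t$ and the
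point $a-\Cen(C_i^t)$, together with $h_{C_i^t}\ge h_{I^t}$, gives
\[
(n+1)\,h_{K^t}(u^t)\;\ge\;h_{I^t}(u^t)-a\cdot u^t
+h_{K^t}(u^t)\,\frac{|f^t\cdot v^t|}{W}.
\]
By \eqref{eq:tight}, the limit of this inequality is
\[
w_I(u)\;\ge\;w_I(u)-\eta+\frac{w_I(u)}{n+1}\cdot\frac{\eta R}{W},
\]
contrary to the choice of $R$.  Therefore $w_{K^t}(v^t)\to\infty$.

Apply the last two steps to $u_1,\ldots,u_r$ in turn.  This gives the limits in
(ii), and those limits force the indices to be distinct.
\end{proof}

\section{The centroid}\label{sec:centroid}

\subsection{The construction}

Let $\R^n=E_1\oplus\cdots\oplus E_m$ be an orthogonal decomposition with
$k_i:=\dim E_i\ge1$.  For $M>0$ let $D_i(M)$ be the linear map that fixes $E_i$
pointwise and multiplies $E_i^\perp$ by $M$.  For large $M$, the image of a
body under $D_i(M)$ looks near the origin like a cylinder over its section by
$E_i$.

\begin{lemma}\label{lem:cross}
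For each $i$, let $Z_i^t\to Z_i$ be non-empty compact convex sets and let
$M_i^t\to\infty$.  Then
\[
\limsup_{t\to\infty}\ \Vol\Bigl(\bigcap_i D_i(M_i^t)Z_i^t\Bigr)
\;\le\;\prod_i\Vol_{k_i}(Z_i\cap E_i).
\]
If the origin is interior to every $Z_i$, the volumes converge to the
right-hand side.
\end{lemma}

\begin{proof}
Write $x=\sum_ix_i$ with $x_i\in E_i$.  The point $x$ lies in the intersection
exactly when $x_i+(x-x_i)/M_i^t\in Z_i^t$ for all $i$.  In that case $x_i$ lies
in the projection of $Z_i^t$ to $E_i$, so the intersections are uniformly
bounded.  If $x_i\notin Z_i$ for some $i$, then $x$ is eventually outside the
intersection.  If $x_i$ is interior to $Z_i$ for all $i$, then $x$ is
eventually inside.  Both claims now follow from Fatou's lemma and its reverse.
\end{proof}

\begin{lemma}\label{lem:simplices}
Let $p$ be a selector that commutes with all the maps $D_i(M)$ and satisfies
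$p(K)\in K$ for all $K$.  For each $i$, let $T_i$ be an $n$-simplex with a
$k_i$-dimensional face $F_i$ parallel to $E_i$.  Let $b_i$ be the sum of the
barycentric coordinates of $p(T_i)$ at the vertices of $F_i$.  Then
\[
\Worst_m(p)\;\le\;\prod_i b_i^{k_i}.
\]
\end{lemma}

\begin{proof}
Take the bodies $D_i(M)T_i$ and let $M\to\infty$.  A section of $T_i$ parallel
to $E_i$ is obtained by fixing the barycentric coordinates at the vertices
outside $F_i$.  So the section through $p(T_i)$ is a translate of $b_iF_i$.  By
Lemma~\ref{lem:cross}, the volume obtained by $p$ has upper limit at most
$\prod_ib_i^{k_i}\Vol_{k_i}(F_i)$.  Now replace each $p(T_i)$ by an interior
point of $T_i$ arbitrarily close to $F_i$.  The second part of
Lemma~\ref{lem:cross} shows that the optimal volume has lower limit at least
$\prod_i\Vol_{k_i}(F_i)$.
\end{proof}

All barycentric coordinates of the centroid equal $\frac1{n+1}$.  Hence
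\begin{equation}\label{eq:upper}
c_{n,m}\;\le\;\prod_{i=1}^m\left(\frac{k_i+1}{n+1}\right)^{k_i}
\qquad\text{whenever }k_1+\cdots+k_m=n,\ k_i\ge1 .
\end{equation}

\subsection{The threshold and the order of magnitude}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Taking $m=n$ and all $k_i=1$ in \eqref{eq:upper} gives $c_{n,n}\le\gamma_n$.
So $c_{n,m}=\gamma_n$ for all $m\ge n$.  Conversely, suppose
$c_{n,m}=\gamma_n$, and apply Proposition~\ref{prop:structure} to a minimizing
sequence.  The body $I$ has $n$ linearly independent regular normals.  They
yield $n$ distinct indices in $\{1,\ldots,m\}$, so $m\ge n$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:few}]
Fradelizi's theorem \cite{fradelizi} states that if $Q\subset\R^d$ is a convex
body with centroid at the origin and $E$ is a subspace of dimension $k$,
$1\le k<d$, then
\[
\Vol_k(Q\cap E)\;\ge\;\left(\frac{k+1}{d+1}\right)^{k}
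\max_{x\in\R^d}\Vol_k\bigl((Q-x)\cap E\bigr).
\]
Take $Q=\prod_i(C_i-\Cen(C_i))\subset\R^{mn}$ and
$E=\{(z,\ldots,z):z\in\R^n\}$.  The section $(Q-x)\cap E$ has volume
$m^{n/2}\Vol\bigl(\bigcap_i(C_i-\Cen(C_i)-x_i)\bigr)$.  Hence
$c_{n,m}\ge\bigl(\frac{n+1}{mn+1}\bigr)^n>m^{-n}$.

In view of \eqref{eq:upper}, it remains to estimate the product.  Put $k=n/m$.
The $k_i$ have mean $k$ and differ by at most one, so
$\sum_ik_i(k_i-k)=\sum_i(k_i-k)^2\le m/4$.  We use $\log(1+x)\le x$ for $x>-1$
and $\log(1+x)\le x-\frac{x^2}{2(1+x)}$ for $x\ge0$.  They give, respectively,
\[
\sum_ik_i\log\frac{k_i+1}{k+1}\le\frac{m}{4(k+1)},
\qquad
n\log\frac{k+1}{k}\le m-\frac{m}{2(k+1)} .
\]
Adding, we find $\prod_i(k_i+1)^{k_i}<e^mk^n$.  Finally, $k/(n+1)<1/m$.
\end{proof}

\section{General selectors}\label{sec:selectors}

\subsection{Averaging}

For a family $\cC$ and $x=(x_1,\ldots,x_m)\in\prod_iC_i$, put
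\[
\rho_{\cC}(x):=
\left(\frac{\Vol\bigl(\bigcap_i(C_i-x_i)\bigr)}{\MV(\cC)}\right)^{1/n}.
\]
This function is continuous.  The intersection always contains the origin, so
$\rho_\cC$ is also concave, by the Brunn--Minkowski inequality.  Averaging
selectors therefore does no harm, and we can use the standard device of
averaging over an amenable group.

\begin{lemma}\label{lem:average}
Let $G$ be a solvable group of invertible affine maps of $\R^n$, let $m\ge2$,
and let $\Worst_m(p)>0$.  Then there is a selector $\bar p$ with
$\Worst_m(\bar p)\ge\Worst_m(p)$ such that $\bar p(K)\in K$ and
$\bar p(gK)=g\bar p(K)$ for all convex bodies $K$ and all $g\in G$.
\end{lemma}

\begin{proof}
Since $\Worst_2(p)>0$, any two of the sets $K-p(K)$ meet.  In particular, if
$B_j$ is a ball of radius $1/j$, the centers of the balls $B_j-p(B_j)$ form a
Cauchy sequence.  Its limit $z$ belongs to every $K-p(K)$, because that closed
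set meets all these balls.  Replacing $p$ by $p+z$ changes no efficiency, so we
may assume $p(K)\in K$ for all $K$.

A solvable group is amenable \cite[\S1.2]{greenleaf}: on the bounded real
functions on $G$ there is a positive linear functional $\mathsf{M}$ that takes
the value $1$ on the constant $1$ and is invariant under right translations.
Apply $\mathsf M$ to vector-valued functions coordinate by coordinate.  It then
commutes with affine maps.  Testing against linear functionals shows that the
mean of a function with values in a compact convex set lies in that set.
Define
\[
\bar p(K):=\mathsf{M}_g\bigl[g^{-1}p(gK)\bigr]\in K .
\]
For $h\in G$, right invariance gives
$\bar p(hK)=h\,\mathsf{M}_g[(gh)^{-1}p(ghK)]=h\bar p(K)$.

Fix $\cC$.  At the point $x=(g^{-1}p(gC_i))_i$ we have
$\rho_\cC(x)^n=\Eff_p(g\cC)\ge\Worst_m(p)$.  So for every $g$ this point lies
in the compact convex set $\{\rho_\cC^n\ge\Worst_m(p)\}$.  Its mean
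$(\bar p(C_i))_i$ lies there too.
\end{proof}

In the next two subsections $G$ is the group of affine maps whose linear part
is invertible and upper triangular in the standard basis $e_1,\ldots,e_n$.
This group is solvable.  To bound $s_{n,m}$ from above, we may therefore assume
that $p$ commutes with $G$ and that $p(K)\in K$ for all $K$.

\subsection{At least $n$ bodies}

Define the {\em level} of a non-zero vector to be the index of its last
non-zero coordinate.  The {\em weight} of an edge of an $n$-simplex $T$ is the
sum of the barycentric coordinates of $p(T)$ at its two endpoints.  Let $a_j$
be the infimum of the weights of all edges of level $j$ in all $n$-simplices.

An edge of level $j$ can be made parallel to $e_j$ by an element of $G$, and
this preserves its weight.  Lemma~\ref{lem:simplices} with $E_j=\R e_j$
therefore gives
\begin{equation}\label{eq:levels}
\Worst_n(p)\;\le\;a_1a_2\cdots a_n .
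\end{equation}

\begin{proposition}\label{prop:optimal}
We have $s_{n,n}\le\gamma_n$ for $n\ge3$, and $s_{2,3}\le\gamma_2$.
\end{proposition}

\begin{proof}
First let $n\ge3$.  Order the levels so that $a_{j_1}\ge\cdots\ge a_{j_n}$, and
write $\alpha_r:=a_{j_r}$.  By \eqref{eq:levels} and the inequality of
arithmetic and geometric means, it suffices to show that the average of the
$\alpha_r$ is at most $\frac2{n+1}$.  Edges of a simplex that contain no cycle
are linearly independent, so we may prescribe them to be any linearly
independent vectors.

\smallskip\noindent
{\em Case 1: $n=2h-1$.}
Split the $2h$ vertices of a simplex into $h$ pairs, and prescribe the
corresponding edges to be $e_{j_1},\ldots,e_{j_h}$.  Their weights sum to $1$,
so $\alpha_1+\cdots+\alpha_h\le1$.  These are the $h$ largest of the
$\alpha_r$.  The average of all of them is thus at most $\frac1h=\frac2{n+1}$.

\smallskip\noindent
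{\em Case 2: $n=2h$, with $h\ge2$.}
Split the $2h+1$ vertices into $h-1$ pairs and one triple.  Prescribe the edges
$e_{j_1},\ldots,e_{j_{h-1}}$ for the pairs.  Let $j<j'$ be the two levels
$j_h,j_{h+1}$ in increasing order, and let the triple be a translate of
$\{0,e_j,e_{j'}\}$.  Its three edges have levels $j,j',j'$.  Their weights add
up to twice the sum of the barycentric coordinates on the triple.  Hence
\[
\alpha_1+\cdots+\alpha_{h-1}+\tfrac12a_j+a_{j'}\le1 .
\]
Since $\alpha_h\ge\alpha_{h+1}$, we have
$\frac12a_j+a_{j'}\ge\frac12\alpha_h+\alpha_{h+1}$ in either order.  Thus
$\sum_r\omega_r\alpha_r\le1$, where
\[
\omega=(\underbrace{1,\ldots,1}_{h-1},\tfrac12,1,
\underbrace{0,\ldots,0}_{h-1}),
\qquad \sum_r\omega_r=\frac{n+1}{2}.
\]
For every $r$ we have $\omega_1+\cdots+\omega_r\ge r\,\frac{n+1}{2n}$.  This is
clear for $r\ne h$, and for $r=h$ it reads $\frac{n-1}2\ge\frac{n+1}4$, which
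holds since $n\ge4$.  As the $\alpha_r$ are non-increasing, summation by parts
gives
\[
\frac{n+1}{2n}\sum_r\alpha_r\;\le\;\sum_r\omega_r\alpha_r\;\le\;1,
\]
as required.

\smallskip\noindent
{\em Case 3: three bodies in the plane.}
Let $T$ be the triangle with vertices $0,e_1,e_2$.  Put $q:=p(T)$, and let
$\tau$ be its barycentric coordinate at $e_2$, which is also its second
Cartesian coordinate.  The edge of level $1$ has weight $1-\tau$.  The two
edges of level $2$ have total weight $1+\tau$.  So
\begin{equation}\label{eq:plane}
\Worst_2(p)\;\le\;a_1a_2\;\le\;\tfrac12(1-\tau^2),
\end{equation}
which is at most $4/9$ if $\tau\ge1/3$.

If $\tau<1/3$, take the three bodies $D_1(M)T$, $D_2(M)T$ and $-D_2(M)T$, with
$E_j=\R e_j$.  The intersection produced by $p$ is
\[
D_1(M)(T-q)\;\cap\;D_2(M)\bigl((T-q)\cap(q-T)\bigr).
\]
By Lemma~\ref{lem:cross}, its area has upper limit at most
$(1-\tau)\cdot2\tau<4/9$.  Now replace $q$ by an interior point near
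$\frac12e_1$ in the first set, and by an interior point near $\frac12e_2$ in
the second.  The same lemma shows that the optimal area has lower limit at
least $1$.
\end{proof}

\subsection{Few bodies}

\begin{proof}[Proof of \eqref{eq:fewselect}]
Write $n-m=l_1+\cdots+l_m$ with integers $l_i\ge0$ differing by at most one.
In $\R^n=\R^m\times\R^{l_1}\times\cdots\times\R^{l_m}$ consider the convex body
\[
K:=\Bigl\{(z,x_1,\ldots,x_m):\ z_i\ge0,\ \ \sum_iz_i\le1,\ \
x_i\in[-z_i,z_i]^{l_i}\Bigr\}.
\]
Dirichlet's integral gives $\Vol(K)=2^{n-m}\,l_1!\cdots l_m!/n!$.  The map
$(z,x)\mapsto(z,-x)$ belongs to $G$ and preserves $K$, so all $x$-coordinates
of $p(K)$ vanish.  For $M\ge1$, let $K_i$ be the image of $K$ under the map
that multiplies every $x_j$ with $j\ne i$ by $M$.  Then $p(K_i)=p(K)$ for all
$i$, and $\bigcap_iK_i=K$.  So $p$ obtains the volume $\Vol(K)$ on
$(K_1,\ldots,K_m)$.

Put $\varepsilon:=m/n$, and translate $K_i$ by $-(1-\varepsilon)$ along the
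$z_i$-axis.  A point with all $z_j>0$, $\sum_jz_j\le\varepsilon$ and
$x_j\in[-(1-\varepsilon),1-\varepsilon]^{l_j}$ lies in all these translates
once $M$ is large.  Hence
\[
\liminf_{M\to\infty}\MV(K_1,\ldots,K_m)
\;\ge\;2^{n-m}\,\frac{\varepsilon^m(1-\varepsilon)^{n-m}}{m!}
\;\ge\;\frac{2^{n-m}(n-m)!}{(n+1)\,n!}.
\]
The last step holds because $\binom nm\varepsilon^m(1-\varepsilon)^{n-m}$ is
the largest of $n+1$ terms with sum $1$.  Similarly,
$(n-m)!/(l_1!\cdots l_m!)$ is the largest of at most $(n+1)^{m-1}$ multinomial
coefficients with sum $m^{n-m}$.  Therefore
\[
\Worst_m(p)\;\le\;(n+1)\,\frac{l_1!\cdots l_m!}{(n-m)!}
\;\le\;(n+1)^m\,m^{m-n}. \qedhere
\]
\end{proof}

\subsection{Two bodies in the plane}

For each planar convex body $K$, choose a longest horizontal chord and let
$\mu(K)$ be its midpoint.  Put
\[
p_\varepsilon(K):=(1-\varepsilon)\Cen(K)+\varepsilon\,\mu(K).
\]
We first show that $p_{1/2}$ does well on the pairs for which the centroid
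does worst.

\begin{lemma}\label{lem:rescue}
There is $\eta>0$ such that every pair $\cC$ of planar convex bodies with
$\Eff_{\Cen}(\cC)\le\frac49+\eta$ has $\Eff_{p_{1/2}}(\cC)\ge\frac{12}{25}$.
\end{lemma}

\begin{proof}
Otherwise there are pairs $\cC^t$ with $\Eff_{\Cen}(\cC^t)\to\frac49$ and
$\Eff_{p_{1/2}}(\cC^t)<\frac{12}{25}$.  We pass to subsequences freely.  We
carry the points $\mu(C_i^t)$ along under all translations and affine maps.
They remain midpoints of longest chords in some unit direction $d^t$, the same
for both bodies, and we may assume $d^t\to d$.

\smallskip\noindent
{\em Normalization.}
Apply Proposition~\ref{prop:structure} with two independent regular normals
$u_1,u_2$, and relabel so that $i_j=j$.  Take the functionals
$x\mapsto x\cdot u_j^t/w_I(u_j)$ as new coordinates; these changes of
coordinates converge to an invertible one.  Now $I$ has width $1$ along both
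axes, so $\Vol(I)\le1$.  The width of $C_i^t$ along $e_i$ tends to $1$, and its
width $M_i^t$ along the other axis tends to infinity.  With $E_i=\R e_i$, put
\[
K_i^t:=D_i(M_i^t)^{-1}\bigl(C_i^t-\Cen(C_i^t)\bigr).
\]
These bodies are uniformly bounded, so we may assume $K_i^t\to K_i$.  The
corresponding images of $I^t$ tend to a segment $S_i\subseteq K_i$ of length
$1$ parallel to $e_i$.  Since $K_i$ has width $1$ along the other axis, it is a
convex body.  Its centroid is the origin.

\smallskip\noindent
{\em The limits are triangles.}
For $q$ interior to $K_i$, let $\lambda_i(q)$ be the length of the chord of
$K_i$ through $q$ parallel to $e_i$.  By \eqref{eq:core}, $K_i$ contains
$\pm\frac13e_i$, so $\lambda_i(0)\ge\frac23$.  Lemma~\ref{lem:cross} gives
\[
\frac49=\frac{\lambda_1(0)\lambda_2(0)}{\Vol(I)} .
\]
Hence $\Vol(I)=1$ and $\lambda_i(0)=\frac23$, so $\pm\frac13e_i$ are boundary
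points of $K_i$.  For an outer unit normal $u$ at $\frac13e_i$,
\[
3h_{K_i}(u)=u\cdot e_i\le w_{S_i}(u)\le w_{K_i}(u)\le3h_{K_i}(u).
\]
By the equality case of \eqref{eq:mr}, $K_i$ is a triangle with a side of outer
normal $u$.  Since $w_{S_i}(u)=w_{K_i}(u)$, the endpoint of $S_i$ in the
direction $-e_i$ is the vertex opposite that side.  The same argument at
$-\frac13e_i$ shows that the other endpoint is a vertex.  So $S_i$ is a side of
$K_i$, and $\lambda_i=1-\beta_i$, where $\beta_i$ is the barycentric coordinate
at the vertex opposite $S_i$.

\smallskip\noindent
{\em The selected points.}
The length of a longest chord of $K$ in a given direction is the radial
function of $K-K$, and so depends continuously on the body and the direction.
Hence the images of $\mu(C_i^t)$ in $K_i^t$ tend to the midpoint $\mu_i$ of a
longest chord of $K_i$ in some direction.  In a triangle such a chord joins a
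vertex to a point of the opposite side.  It therefore has an endpoint on $S_i$,
and $\beta_i(\mu_i)\le\frac12$.

The vector $d$ is not parallel to both axes; by symmetry, say it is not
parallel to $e_2$.  Then the direction of $D_1(M_1^t)^{-1}d^t$ tends to that of
$\pm e_1$.  The limiting chord of $K_1$ is thus $S_1$, and $\beta_1(\mu_1)=0$.

The selector $p_{1/2}$ corresponds in the limit to the interior points
$\frac12\mu_i$, at which $\beta_1=\frac16$ and $\beta_2\le\frac5{12}$.  By
Lemma~\ref{lem:cross},
\[
\Eff_{p_{1/2}}(\cC^t)\;\longrightarrow\;
\lambda_1(\tfrac12\mu_1)\,\lambda_2(\tfrac12\mu_2)
\;\ge\;\frac56\cdot\frac7{12}=\frac{35}{72}>\frac{12}{25},
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
If $m\ge n$ and $(n,m)\ne(2,2)$, then Proposition~\ref{prop:optimal} and
monotonicity in $m$ give $s_{n,m}\le\gamma_n$, hence equality.  If $m<n$, then
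$s_{n,m}\ge c_{n,m}>\gamma_n$ by part (a).

Finally let $n=m=2$ and $0<\varepsilon<\frac12$.  Then
$p_\varepsilon=(1-2\varepsilon)\Cen+2\varepsilon\,p_{1/2}$.  The concavity of
$\rho_\cC$ and Lemma~\ref{lem:rescue} show that every pair $\cC$ satisfies
\[
\Eff_{p_\varepsilon}(\cC)^{1/2}\;\ge\;
\min\Bigl\{(1-2\varepsilon)\sqrt{\tfrac49+\eta},\ \
(1-2\varepsilon)\tfrac23+2\varepsilon\sqrt{\tfrac{12}{25}}\Bigr\}.
\]
For small $\varepsilon$ both terms exceed $\frac23$.  Hence $s_{2,2}>\frac49$.
\end{proof}

The group of rigid motions of the plane is solvable.  By
Lemma~\ref{lem:average}, the selector that beats $4/9$ can therefore be taken
covariant under rigid motions, as in the definition of \cite{feldman}.

\section{Questions}\label{sec:questions}

\begin{question}\label{q:exact}
For $2\le m<n$, is $c_{n,m}$ equal to the product in \eqref{eq:few}?  A
positive answer would give $2^nc_{n,2}\to e$.  The first open case is
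$\frac{64}{343}\le c_{3,2}\le\frac9{32}$.
\end{question}

\begin{question}
What is $s_{2,2}$?  Theorem~\ref{thm:main} and \eqref{eq:plane} give
$\frac49<s_{2,2}\le\frac12$.
\end{question}

\begin{question}
For fixed $m$, is $s_{n,m}/c_{n,m}$ bounded as $n\to\infty$?
Theorem~\ref{thm:few} bounds it by a polynomial in $n$ of degree $m$.
\end{question}

\begin{thebibliography}{99}

\bibitem{aar}
O.\ Aichholzer, H.\ Alt, G.\ Rote,
Matching shapes with a reference point,
{\em Internat.\ J.\ Comput.\ Geom.\ Appl.}\ {\bf 7} (1997), 349--363.

\bibitem{afrw}
H.\ Alt, U.\ Fuchs, G.\ Rote, G.\ Weber,
Matching convex shapes with respect to the symmetric difference,
{\em Algorithmica} {\bf 21} (1998), 89--103.

\bibitem{deberg}
M.\ de Berg, O.\ Cheong, O.\ Devillers, M.\ van Kreveld, M.\ Teillaud,
Computing the maximum overlap of two convex polygons under translations,
{\em Theory Comput.\ Syst.}\ {\bf 31} (1998), 613--628.

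\bibitem{feldman}
D.\ V.\ Feldman,
Arranging convex bodies for maximum intersection volume: the sharp efficiency
of centroid alignment,
arXiv:2608.04516 (2026).

\bibitem{fradelizi}
M.\ Fradelizi,
Sections of convex bodies through their centroid,
{\em Arch.\ Math.}\ {\bf 69} (1997), 515--522.

\bibitem{greenleaf}
F.\ P.\ Greenleaf,
{\em Invariant Means on Topological Groups and Their Applications},
Van Nostrand, New York, 1969.

\bibitem{makaimartini}
E.\ Makai, Jr., H.\ Martini,
The cross-section body, plane sections of convex bodies and approximation of
convex bodies, I,
{\em Geom.\ Dedicata} {\bf 63} (1996), 267--296.

\bibitem{schneider}
R.\ Schneider,
{\em Convex Bodies: The Brunn--Minkowski Theory},
second expanded edition, Cambridge University Press, 2014.

\bibitem{stephenyaskin}
M.\ Stephen, V.\ Yaskin,
Applications of Gr\"unbaum-type inequalities,
arXiv:1809.05775 (2018).

\end{thebibliography}
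\end{document}
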